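\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newcommand{\finis}{\nopagebreak\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\finis}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\begin{document}
\begin{center}
{\Large\bf Tensor products of\\[2mm] continuous inverse algebras}\vspace{4mm}
\end{center}
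\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We answer K.-H. Neeb's question whether the projective tensor product of two continuous inverse algebras is again such an algebra. We construct an $m$-convex Fr\'echet algebra $B$ with open unit group such that the unit group of $B\pt B$ is not open. The same happens for $A\pt B$ whenever $A$ is a unital $C^*$-algebra not of type~I. On the other hand, the answer is positive for Fr\'echet algebras if one factor is commutative, and for $m$-convex Fr\'echet algebras if one factor satisfies a polynomial identity. We also exhibit a nuclear counterexample $G$ of countable dimension. For a Banach algebra $A$, the product $A\pt G$ is a continuous inverse algebra if and only if $A$ satisfies a polynomial identity.
\end{abstract}
{\footnotesize {\em Classification}: 46H05 (Primary); 16N40, 16R20, 22E65, 46H30, 46L05, 46M05, 68R15}

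\section*{Introduction and statement of results}

A \emph{continuous inverse algebra}, or \emph{cia}, is a unital locally convex algebra whose unit group is open and whose inversion map is continuous. Such algebras carry a holomorphic functional calculus \cite{Wae}, and their unit groups are the general linear groups of infinite-dimensional Lie theory \cite{Gl1}. One of the open problems in \cite[Section VIII]{Nee} asks whether the projective tensor product of two cias is a cia.

The tensor product has to be completed here: in $C[0,1]\otimes C[0,1]$, the function $1-\ve st$ has no inverse for any $\ve>0$. The factors should be complete as well, because Han \cite{Han} recently found a cia $A$ whose completion $A\pt\C$ is not a cia. We therefore ask whether the completed projective tensor product $A\pt B$ of two \emph{complete} cias is a cia.

This is true if both factors are Banach algebras, if one is a matrix algebra $M_n(\C)$ (see \cite{Swa}), or if one is the algebra of smooth functions on a compact manifold (cf.\ \cite{Gl1}). It is also true if both factors are admissible Fr\'echet algebras in the sense of Puschnigg \cite{Pus} (see Remark~\ref{admiss}). We show that it is false in general, even if one factor is a Banach algebra.\\[3mm]
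{\bf Theorem A.} \emph{There is a separable, $m$-convex Fr\'echet cia $B$ such that none of the following algebras has an open unit group:}
\begin{itemize}
\item[(a)] \emph{$B\pt B$;}
\item[(b)] \emph{$\ell^1(F)\pt B$, for a suitable finitely generated free monoid $F$;}
\item[(c)] \emph{$A\pt B$, for any unital $C^*$-algebra $A$ which is not of type {\rm I}.}
\end{itemize}
The algebra $B$ is assembled from copies of a dense, inverse-closed subalgebra $D$ of $\ell^1(F)$. The seminorms of $D$ assign exponentially large weights to the words of a language in which each subword is exponentially rare. For the powers of an element of $D$, the rarity compensates for the weights. A second tensor factor can keep the different words apart, and then the compensation is lost. Inverse-closed subalgebras that lack a stronger form of spectral invariance occur already in the work of Schweitzer \cite{Schw}, and the language we use comes from Grillenberger's construction of strictly ergodic systems \cite{Gri}.

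Commutativity of one factor rules out such examples.\\[3mm]
{\bf Theorem B.} \emph{Let $A$ and $B$ be Fr\'echet cias. Then $A\pt B$ is a cia in each of the following cases:}
\begin{itemize}
\item[(a)] \emph{$A$ is commutative;}
\item[(b)] \emph{$A$ satisfies a polynomial identity, and $A$ and $B$ are $m$-convex.}
\end{itemize}
For simple $C^*$-algebras and for group $C^*$-algebras, Theorems A and B together decide which algebras are good tensor factors for all $m$-convex Fr\'echet cias (Corollary~\ref{cstar}).

Outside the metrizable setting we find a nuclear counterexample. It detects polynomial identities in arbitrary Banach algebras.\\[3mm]
{\bf Theorem C.} \emph{There is an algebra $G$ of countable dimension which is a cia in the finest locally convex topology and has the following properties:}
\begin{itemize}
\item[(a)] \emph{The unit group of $G\pt G$ is not open.}
\item[(b)] \emph{For a unital Banach algebra $A$, the algebra $A\pt G$ is a cia if and only if $A$ satisfies a polynomial identity.}
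\end{itemize}
Note that $G$ is a complete nuclear Silva space. It is obtained from one of Golod's nil algebras \cite{Gol}. The algebraic phenomenon behind (a), that a tensor product of nil algebras need not be nil, is known in ring theory (see \cite{Puc}).

\section{Notational conventions}

Algebras are associative and, unless stated otherwise, complex and unital. A locally convex algebra is Hausdorff and has jointly continuous multiplication. It is a \emph{Fr\'echet algebra} if it is complete and metrizable, and \emph{$m$-convex} if its topology can be defined by submultiplicative seminorms. The unit group is open as soon as it contains a neighbourhood of $1$. For a Fr\'echet algebra, this already implies that inversion is continuous (a theorem of Banach; see \cite{Wae}).

The projective tensor product of seminorms $p$ and $q$ is written $p\otimes q$. If $A$ and $B$ are locally convex algebras, so is $A\pt B$. If $p$ and $q$ are submultiplicative, so is $p\otimes q$. An algebra satisfies a \emph{polynomial identity} if some non-zero polynomial in non-commuting variables vanishes identically on it.

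In Sections 2--4 we fix the numbers
\[
N:=2^{20},\qquad R_0:=2^{15}
\]
and the alphabet $\Sigma:=\{1,\ldots,N\}$. Let $F$ be the monoid of all finite words over $\Sigma$. We write $|u|$ for the length of $u\in F$, and $u|_I$ for the subword occupying an interval $I\sub\{1,\ldots,|u|\}$. Subwords are always contiguous. The Banach algebra $\ell^1(F)$ consists of the series $x=\sum_u x_u\delta_u$ with $\|x\|_1:=\sum_u|x_u|<\infty$, where $\delta_u\delta_v=\delta_{uv}$. Given elements $a_1,\ldots,a_N$ of an algebra and a word $u=i_1\cdots i_n$, we put $a_u:=a_{i_1}\cdots a_{i_n}$.

\section{A language with rare subwords}

Following \cite{Gri}, let $W_0:=\Sigma$, and let $W_{j+1}$ be the set of words obtained by listing all elements of $W_j$ one after another, in any order. Thus $W_j$ consists of $M_j$ words of a common length $L_j$, where
\[
M_0=N,\quad L_0=1,\quad M_{j+1}=M_j!\,,\quad L_{j+1}=M_jL_j\,.
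\]
In particular, $M_j\geq N^{j+1}$ and $L_j\geq N^j$. Let $\cL$ be the set of all subwords of words in $\bigcup_jW_j$, including the empty word.

\begin{la}\label{rare}
Let $I\sub\{1,\ldots,L_j\}$ be an interval of length $\ell\geq1$, and $w$ a word of length $\ell$. Then the proportion of words $u\in W_j$ with $u|_I=w$ is at most $R_0^{-\ell}$. In particular, $M_j\geq R_0^{L_j}$.
\end{la}
\begin{proof}
Put $c_j:=2/L_j+3/M_j$ and $\gamma_j:=N^{-1}\exp(c_0+\cdots+c_{j-1})$. Since $\sum_jc_j<3$ and $e^3<2^5$, we have $\gamma_j\leq 1/R_0$. We show by induction that the proportion is at most $\gamma_j^\ell$. This is clear for $j=0$.

Assume it holds for $j$, and write $M:=M_j$. A word in $W_{j+1}$ consists of $M$ blocks from $W_j$. Suppose that $I$ meets $m$ of them. By induction, at most $M^m\gamma_j^\ell$ choices of these $m$ blocks are compatible with $w$. Each choice occurs with probability at most $1/(M(M-1)\cdots(M-m+1))$. With $s:=m/M$,
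\[
-\sum_{i=0}^{m-1}\log\Big(1-\frac iM\Big)\leq -M\int_0^s\log(1-t)\,dt\leq Ms^2 .
\]
Hence the proportion is at most $\gamma_j^\ell\exp(m^2/M)$. If $m\leq3$, then $m^2/M\leq3\ell/M$. If $m\geq4$, then $\ell\geq(m-2)L_j\geq mL_j/2$, so that $m^2/M\leq m\leq2\ell/L_j$. In both cases $m^2/M\leq c_j\ell$, which completes the induction. For the last assertion, take $w\in W_j$.
\end{proof}

For a function $a$ from the non-empty words to $[0,\infty[$ and a word $u$, set
\[
\Phi_a(u):=\sum_Ia(u|_I),
\]
where $I$ runs through the non-empty intervals in $\{1,\ldots,|u|\}$. The next lemma turns Lemma~\ref{rare} into an estimate that is uniform on $\cL$.

\begin{la}\label{average}
If $a$ vanishes on all words of length $>d$, then
\[
\Phi_a(u)\leq(|u|+2L_{j+1})\Big(\sum_wa(w)R_0^{-|w|}+\frac d{L_j}\sum_wa(w)\Big)
\]
for all $u\in\cL$ and $j\geq0$.
\end{la}
\begin{proof}
Each word in $W_i$ is a subword of a word in $W_{i+1}$. So $u$ is a subword of a concatenation $u'$ of words from $W_{j+1}$, and we may assume that $|u'|\leq|u|+2L_{j+1}$. Clearly $\Phi_a(u)\leq\Phi_a(u')$. The word $u'$ consists of $|u'|/L_j$ blocks from $W_j$, and all elements of $W_j$ occur equally often among them. By Lemma~\ref{rare}, the mean value of $\Phi_a$ on $W_j$ is at most $L_j\sum_wa(w)R_0^{-|w|}$. Hence the intervals contained in a single block contribute at most $|u'|\sum_wa(w)R_0^{-|w|}$.

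Any other interval with a non-zero contribution starts at one of the last $d$ positions of a block. The intervals with a given starting point carry distinct words, so together they contribute at most $\sum_wa(w)$. The estimate follows.
\end{proof}

\section{An inverse-closed subalgebra of $\ell^1(F)$}

For $x\in\ell^1(F)$, $n\geq0$ and $R>0$, define
\[
s_n(x):=\max\{|x_u|\colon u\in\cL,\ |u|=n\},\qquad p_R(x):=\sum_{n=0}^\infty R^ns_n(x)\in[0,\infty].
\]
Since $\cL$ is closed under passing to subwords, $s_n(xy)\leq\sum_{k=0}^ns_k(x)s_{n-k}(y)$. Hence $p_R(xy)\leq p_R(x)p_R(y)$ whenever the two factors on the right are finite. We give the algebra
\[
D:=\{x\in\ell^1(F)\colon p_R(x)<\infty\mbox{ for all }R<R_0\}
\]
the topology defined by the submultiplicative norms $\max\{\|x\|_1,p_R(x)\}$ for $R<R_0$. As each $p_R$ is lower semicontinuous on $\ell^1(F)$, the space $D$ is complete. Thus $D$ is an $m$-convex Fr\'echet algebra. The finitely supported series are dense in it.

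\begin{prop}\label{invclosed}
If $b\in D$ is invertible in $\ell^1(F)$, then $b^{-1}\in D$.
\end{prop}
\begin{proof}
Given $R<R_0$, choose $\eta\in\;]0,1[$ and $S$ with $Re^{3\eta}<S<R_0$. Let $z$ be the truncation of $b^{-1}$ to the words of length $\leq m$, where $m$ is so large that $x:=1-zb$ satisfies $\|x\|_1\leq\eta$. Then $x\in D$, and the constant term of $x$ is zero. Put $y:=(1-x)^{-1}\in\ell^1(F)$. Since $b^{-1}=yz$, it suffices to show that $p_R(y)<\infty$.

Set $a(w):=|x_w|S^{|w|}$. For a non-empty word $u$, the coefficient $y_u$ is the sum of the products $x_{w_1}\cdots x_{w_k}$ over all factorizations $u=w_1\cdots w_k$ into non-empty words. Different factorizations correspond to different sets of intervals. Therefore
\begin{equation}\label{expbound}
|y_u|S^{|u|}\leq\prod_I\big(1+a(u|_I)\big)\leq\exp\Phi_a(u).
\end{equation}
As $p_S(x)<\infty$, there is $d$ with $\sum_{n>d}S^ns_n(x)\leq\eta$. Write $a=a'+a''$, where $a'$ is supported on the words of length $\leq d$ and $a''$ on the longer ones. Let $u\in\cL$. For each $n$, the word $u$ has at most $|u|$ intervals of length $n$, and all of them carry words from $\cL$. Thus
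\[
\Phi_{a''}(u)\leq\eta|u|.
\]
Moreover, $\sum_wa'(w)R_0^{-|w|}\leq\|x\|_1\leq\eta$. Choose $j$ with $d\sum_wa'(w)\leq\eta L_j$. Then Lemma~\ref{average} gives
\[
\Phi_{a'}(u)\leq2\eta\,(|u|+2L_{j+1}).
\]
Inserting both estimates in (\ref{expbound}), we obtain $s_n(y)\leq e^{4\eta L_{j+1}}(e^{3\eta}/S)^n$ for all $n\geq1$. Since $Re^{3\eta}<S$, it follows that $p_R(y)<\infty$.
\end{proof}

\section{Proof of Theorem A}

We first show that $D$ can increase spectral radii after tensoring. Fix $R:=2^{14}$, and let $D_R$ be the completion of $D$ in the norm $\max\{\|\cdot\|_1,p_R\}$.

Say that a Banach algebra $A$ has \emph{orthogonal words} if there are $a_1,\ldots,a_N$ in its closed unit ball and a linear contraction $T$ from $A$ to a Hilbert space such that, for each $n\geq1$, the vectors $Ta_u$ with $|u|=n$ are orthonormal.

\begin{la}\label{orth}
The algebra $\ell^1(F)$ has orthogonal words, and so does every unital $C^*$-algebra which is not of type {\rm I}.
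\end{la}
\begin{proof}
For $\ell^1(F)$, take $a_i:=\delta_i$ and the inclusion $T$ into $\ell^2(F)$.

Let $A$ be a $C^*$-algebra not of type I. By the theorem of Glimm and Sakai, the CAR-algebra is a quotient of a $C^*$-subalgebra of $A$ (see \cite[\S6.7--6.8]{Ped}). Every separable exact $C^*$-algebra, in particular the Cuntz algebra $\cO_N$, is a quotient of a $C^*$-subalgebra of the CAR-algebra \cite{Kir} (see also \cite{Bla}). So there are a $C^*$-subalgebra $A_1\sub A$ and a surjective $*$-homomorphism $\rho\colon A_1\to\cO_N$. Lift the generating isometries $S_1,\ldots,S_N$ of $\cO_N$ to contractions $a_i\in A_1$. Compose $\rho$ with a state of $\cO_N$ and extend the result to a state $\phi$ of $A$. For words $u,v$ of the same length, $S_u^*S_v$ equals $1$ if $u=v$ and $0$ otherwise. Hence the canonical map $T$ from $A$ to the GNS space of $\phi$ has the required property.
\end{proof}

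\begin{la}\label{radius}
If $A$ has orthogonal words, then $x:=N^{-1}\sum_{i=1}^Na_i\otimes\delta_i$ has spectral radius at least $2^{3/2}$ in the Banach algebra $A\pt D_R$.
\end{la}
\begin{proof}
Let $n:=L_j$, and consider the bilinear form
\[
\beta(a,b):=R^nM_j^{-1/2}\sum_{u\in W_j}\langle Ta,Ta_u\rangle\,b_u
\]
on $A\times D$. The inequalities of Cauchy--Schwarz and Bessel give
\[
|\beta(a,b)|\leq R^ns_n(b)\|Ta\|\leq\|a\|\,p_R(b).
\]
So $\beta$ defines a functional of norm $\leq1$ on $A\pt D_R$. Evaluating it at $x^n=N^{-n}\sum_{|u|=n}a_u\otimes\delta_u$ and using Lemma~\ref{rare}, we get
\[
\|x^n\|\geq N^{-n}R^nM_j^{1/2}\geq\big(RR_0^{1/2}/N\big)^n=2^{3n/2}.
\]
Now let $j\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Let $B$ be the algebra of all sequences $b=(b_k)_{k\in\N}$ in $D$ which converge in $\ell^1(F)$ to a scalar multiple of $1$. We topologize it by the submultiplicative norms
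\[
\|b\|_{m,S}:=\max\Big\{\sup_{k\in\N}\|b_k\|_1,\ p_S(b_1),\ldots,p_S(b_m)\Big\}\qquad(m\in\N,\ S<R_0).
\]
Then $B$ is a separable, $m$-convex Fr\'echet algebra. Suppose that $\sup_k\|b_k\|_1<1$. Each $1-b_k$ is invertible in $\ell^1(F)$, the inverses converge there to a multiple of $1$, and they lie in $D$ by Proposition~\ref{invclosed}. Hence $1-b$ is invertible in $B$, and $B$ is a cia.

Let $\pi_k\colon B\to D$ be the $k$-th projection. Let $\iota_k\colon D\to B$ place an element at position $k$ and zeros elsewhere. Note that
\begin{equation}\label{slot}
\|\iota_k(\delta_u)\|_{m,S}=1\quad\mbox{for all $u\in F$ and $k>m$.}
\end{equation}

(b) and (c): By Lemma~\ref{orth}, it is enough to treat a Banach algebra $A$ with orthogonal words. Define
\[
y_k:=(2N)^{-k}\sum_{|u|=k}a_u\otimes\iota_k(\delta_u)\in A\pt B .
\]
By (\ref{slot}), the value of $\|\cdot\|\otimes\|\cdot\|_{m,S}$ at $y_k$ is at most $2^{-k}$ for $k>m$. Thus $y_k\to0$. The continuous unital homomorphism $\id\otimes\pi_k\colon A\pt B\to A\pt D_R$ takes $y_k$ to $2^{-k}x^k$, with $x$ as in Lemma~\ref{radius}. This element has a spectral value $\mu_k$ with $|\mu_k|>1$. So the elements $1-\mu_k^{-1}y_k$ are not invertible in $A\pt B$, although they converge to $1$.

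(a) We use instead
\[
y_k:=(2N)^{-k}\sum_{|u|=k}\iota_k(\delta_u)\otimes\iota_k(\delta_u)\in B\pt B .
\]
Again $y_k\to0$ by (\ref{slot}). The homomorphism $\pi_k\otimes\pi_k\colon B\pt B\to\ell^1(F)\pt D_R$ takes $y_k$ to $2^{-k}x^k$, where $x$ is formed with $a_i=\delta_i$. We conclude as before.\finis

\section{Proof of Theorem B}

For elements $b_1,\ldots,b_n$ of an algebra, write
\[
\sym(b_1,\ldots,b_n):=\frac1{n!}\sum_{\sigma\in S_n}b_{\sigma(1)}\cdots b_{\sigma(n)}.
\]
The following polarization argument goes back to Turpin's proof that commutative cias are $m$-convex \cite{Tur}.

\begin{la}\label{polar}
Let $B$ be a Fr\'echet cia and $q$ a continuous seminorm such that $1-b$ is invertible whenever $q(b)<2$. Let $K\sub\{q\leq1\}$ be compact and absolutely convex. Then, for each continuous seminorm $q'$ on $B$, there is $C>0$ such that
\[
q'(\sym(b_1,\ldots,b_n))\leq Ce^n\quad\mbox{for all $n\in\N$ and $b_1,\ldots,b_n\in K$.}
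\]
\end{la}
\begin{proof}
Let $C$ bound $q'((1-b)^{-1})$ for $b$ in the compact set $K$. For $b\in K$, the function $z\mapsto(1-zb)^{-1}$ is holomorphic for $|z|<2$, with Taylor coefficients $b^n$. Cauchy's estimate gives $q'(b^n)\leq C$. Now
\[
\sym(b_1,\ldots,b_n)=\frac{n^n}{2^nn!}\sum_{\ve\in\{\pm1\}^n}\ve_1\cdots\ve_n\Big(\frac1n\sum_{i=1}^n\ve_ib_i\Big)^n ,
\]
and $n^n/n!\leq e^n$.
\end{proof}

\noindent{\bf Proof of Theorem B\,(a).}
Choose seminorms $p$ on $A$ and $q$ on $B$ as in Lemma~\ref{polar}, and let $x\in A\pt B$ satisfy $(p\otimes q)(x)<\delta:=1/30$. We claim that
\begin{equation}\label{series}
x=\sum_{i=1}^\infty\lambda_ia_i\otimes b_i,\qquad\sum_i|\lambda_i|<3\delta,
\end{equation}
for null sequences $(a_i)$ in $\{p\leq1\}$ and $(b_i)$ in $\{q\leq1\}$.

By Grothendieck's theorem \cite[III.6.4]{Sch}, there is an expansion of $x$ with $\sum_i|\lambda_i|<\infty$ and null sequences $(a_i)$, $(b_i)$. A suitable tail of it satisfies $p(a_i)\leq1$, $q(b_i)\leq1$ and $\sum|\lambda_i|<\delta$. The remaining finite sum has $(p\otimes q)$-seminorm $<2\delta$. By the definition of $p\otimes q$, it can be rewritten as a finite sum of the required kind with $\sum|\lambda_i|<2\delta$. This proves the claim.

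The closed absolutely convex hulls of the two sequences are compact. Since $A$ is commutative, we may symmetrize the absolutely convergent expansion of $x^n$:
\[
x^n=\sum_{i_1,\ldots,i_n}\lambda_{i_1}\cdots\lambda_{i_n}\,\sym(a_{i_1},\ldots,a_{i_n})\otimes\sym(b_{i_1},\ldots,b_{i_n}).
\]
For any continuous seminorms $p'$ on $A$ and $q'$ on $B$, Lemma~\ref{polar} yields $C>0$ with $(p'\otimes q')(x^n)\leq C(3\delta e^2)^n$ for all $n$. As $3\delta e^2<1$, the Neumann series converges and $1-x$ is invertible.\finis

\begin{rem}\label{admiss}
A Fr\'echet algebra is \emph{admissible} if it has a $0$-neighbourhood $U$ such that each compact subset of $U$ generates a precompact multiplicative semigroup (see \cite{Pus}, \cite[Theorem 3.67]{Mey}). If $A$ and $B$ are admissible, an expansion as in (\ref{series}) shows directly that the Neumann series converges near $0$ in $A\pt B$. Consequently, the algebra of Theorem~A is an $m$-convex Fr\'echet algebra with open unit group which is not admissible.
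\end{rem}

For part (b) we need a standard fact on matrices (cf.\ \cite{Swa}).

\begin{la}\label{matrix}
Let $q$ be a submultiplicative seminorm on an algebra $B$ such that $1-b$ is invertible whenever $q(b)$ is sufficiently small. Let $B_q$ be the associated Banach algebra. If $y\in M_n(B)$ becomes invertible in $M_n(B_q)$, then $y$ is invertible in $M_n(B)$.
\end{la}
\begin{proof}
If $q(b)$ is small, then $c:=(1-b)^{-1}=1+bc$ satisfies $q(c)\leq2q(1)$. Hence, if the entries of a matrix are $q$-close to those of the identity matrix, its upper left entry is invertible and the Schur complement is again $q$-close to the identity. By induction on $n$, all matrices sufficiently $q$-close to the identity are invertible. Apply this to $zy$ and $yz$, where $z\in M_n(B)$ approximates the inverse of $y$ in $M_n(B_q)$.
\end{proof}

\noindent{\bf Proof of Theorem B\,(b).}
Choose increasing sequences $(p_m)_{m\geq0}$ and $(q_m)_{m\geq0}$ of submultiplicative seminorms defining the topologies of $A$ and $B$. We may assume that there is $\ve>0$ such that $1-a$ and $1-b$ are invertible if $p_0(a)<\ve$ and $q_0(b)<\ve$. Then $A\pt B$ is the projective limit of the Banach algebras $E_m$ associated with $p_m\otimes q_m$.

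Let $(p_0\otimes q_0)(x)<1$ and $y:=1-x$, so that $y$ is invertible in $E_0$. It suffices to show that $y$ is invertible in each $E_m$. As the hypotheses pass to the opposite algebras, we only need to prove left invertibility.

Suppose that $y$ lies in a maximal left ideal $J$ of $E_m$. Then $V:=E_m/J$ is a simple Banach module, and $y$ annihilates a non-zero vector. Let $\pi(a)$ be the operator by which $a\otimes1$ acts on $V$. If $I$ is a non-zero ideal of $\pi(A)$, the closed span of $IV$ is a non-zero submodule, hence equal to $V$. So $\pi(A)$ is prime. Its central elements are bounded module endomorphisms of $V$, and thus scalars by Schur's lemma and the Gelfand--Mazur theorem. By the Posner--Rowen theorem, a prime algebra with a polynomial identity whose centre is a field is simple and finite-dimensional over that field (see \cite{Row}). Hence we can identify $\pi(A)$ with $M_n(\C)$ for some $n$.

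The eigenvalues of $\pi(a)$ have modulus at most $p_0(a)/\ve$. Therefore
\[
|\tr(\pi(a)\pi(a'))|\leq n\ve^{-1}p_0(a)p_0(a')\quad\mbox{for all $a,a'\in A$,}
\]
and so $\pi\colon A\to M_n(\C)$ is continuous with respect to $p_0$. Thus $\pi\otimes\id$ extends to compatible homomorphisms $A\pt B\to M_n(B)$ and $E_0\to M_n(B_{q_0})$. By Lemma~\ref{matrix}, the image of $y$ in $M_n(B)$ is invertible. But the action of $A\pt B$ on $V$ factors through $M_n(B)$, by continuity. Hence $y$ acts injectively on $V$, a contradiction.\finis

\begin{cor}\label{cstar}
Let $A$ be a simple unital $C^*$-algebra, or the full $C^*$-algebra of a countable group $\Gamma$. Then $A\pt B$ is a cia for every $m$-convex Fr\'echet cia $B$ if and only if $A$ is finite-dimensional, respectively, $\Gamma$ has an abelian subgroup of finite index.
\end{cor}
\begin{proof}
In both cases the stated condition is equivalent to $A$ being of type~I; for groups, this is Thoma's theorem \cite{Tho}. If it fails, Theorem~A\,(c) applies. If it holds, the irreducible representations of $A$ have bounded dimension. Then $A$ satisfies a polynomial identity, and Theorem~B\,(b) applies.
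\end{proof}

\section{Graded algebras and nil algebras}

We shall use the following result from \cite[Section 2]{Gl2}:
\begin{itemize}
\item[$(*)$] A bilinear map from a product of two countable locally convex direct sums of normed spaces to a topological vector space is continuous if its restriction to each pair of summands is continuous.
\end{itemize}

\begin{la}\label{graded}
Let $E=\bigoplus_{n\geq0}E_n$ be a graded algebra, topologized as the locally convex direct sum of Banach spaces $E_n$, such that all products $E_i\times E_j\to E_{i+j}$ are continuous.
\begin{itemize}
\item[\rm(a)] If some $x\in E_1$ is not nilpotent, the unit group of $E$ is not open.
\item[\rm(b)] If, for each $d$, there is $\nu$ such that $x^\nu=0$ for all $x\in E_1\oplus\cdots\oplus E_d$, then $E$ is a cia.
\end{itemize}
\end{la}
\begin{proof}
(a) An inverse of $1-\lambda x$ would have the homogeneous components $\lambda^nx^n$. For $\lambda\neq0$, infinitely many of these are non-zero, which is impossible.

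(b) Multiplication is continuous by $(*)$. On $E^+:=\bigoplus_{n\geq1}E_n$, put $f(x):=(1-x)^{-1}$. On each finite partial sum, $f$ is a continuous polynomial and hence uniformly continuous on bounded sets. Given a continuous seminorm $p$ and $\ve>0$, we can therefore choose $r_1,r_2,\ldots>0$ recursively so that
\[
p\big(f(x_1+\cdots+x_d)-f(x_1+\cdots+x_{d-1})\big)<2^{-d}\ve
\]
whenever $x_i\in E_i$ and $\|x_i\|<r_i$ for $i\leq d$. Then $p(f(x)-1)<\ve$ on the $0$-neighbourhood of $E^+$ defined by these radii. So $f$ is continuous at $0$. For $e\in E_0$ invertible and $x\in E^+$, the element $e+x$ has the inverse $f(-e^{-1}x)e^{-1}$. Hence the unit group is open, and inversion is continuous at $1$ and thus everywhere.
\end{proof}

By Golod's theorem \cite{Gol}, there is an infinite-dimensional graded real algebra $H=\R1\oplus H^+$, generated by two elements $g_1,g_2$ of degree $1$, in which every element of $H^+=\bigoplus_{n\geq1}H_n$ is nilpotent. Let
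\[
G=\bigoplus_{n\geq0}G_n:=\C\otimes_\R H,\qquad G^+:=\bigoplus_{n\geq1}G_n .
\]
Each $G_n$ is non-zero and spanned by the products $g_w$, for $w\in\{1,2\}^n$. The finest locally convex topology on $G$ is the direct sum topology.

\begin{la}\label{nil}
Let $A$ be an algebra with a polynomial identity. For each $d$ there is $\nu$ such that $x^\nu=0$ for all $x\in A\otimes(G_1\oplus\cdots\oplus G_d)$.
\end{la}
\begin{proof}
First let $A=M_k(\C)$. Since $H^+$ is nil, the real algebra $M_{2k}(H^+)$ coincides with its Jacobson radical. By a theorem of Amitsur \cite{Ami}, the radical of an algebra of countable dimension over an uncountable field is nil. So the subalgebra $M_k(G^+)$ of $M_{2k}(H^+)$ is nil. The finite-dimensional space $M_k(\C)\otimes(G_1\oplus\cdots\oplus G_d)$ is therefore the union of the algebraic sets $\{x\colon x^\nu=0\}$. By Baire's theorem, one of them is the whole space.

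In general, let $h_1,\ldots,h_m$ be a basis of $G_1\oplus\cdots\oplus G_d$. Let $P$ be the free algebra on $t_1,\ldots,t_m$ modulo the polynomial identities of $A$. Every $x$ in question is a homomorphic image of $t:=\sum_it_i\otimes h_i\in P\otimes G$, so it suffices to show that $t$ is nilpotent.

By Kaplansky's theorem (see \cite{Row}), the primitive quotients of $P$ are simple algebras of bounded dimension over their centres. These centres are fields of countable dimension over $\C$, hence equal to $\C$. So the primitive quotients are matrix algebras of bounded size. By the first case, some power of $t$ lies in $J\otimes G$, where $J$ is the Jacobson radical of $P$. Finally, the radical of a finitely generated algebra with a polynomial identity is nilpotent (Razmyslov--Kemer--Braun; see \cite{Bra}).
\end{proof}

The next lemma uses the familiar description of linear dependence by Capelli polynomials (cf.\ \cite{BK}).

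\begin{la}\label{free}
If a Banach algebra $A$ satisfies no polynomial identity, then there are $a_1,a_2\in A$ such that, for each $n$, the products $a_w$ with $w\in\{1,2\}^n$ are linearly independent.
\end{la}
\begin{proof}
Fix $n$, and let $w_1,\ldots,w_m$ be the monomials of degree $n$ in two non-commuting variables $s,t$. The polynomial
\[
\sum_{\sigma\in S_m}\sgn(\sigma)\,w_{\sigma(1)}(s,t)\,z_1\,w_{\sigma(2)}(s,t)\,z_2\cdots w_{\sigma(m)}(s,t)\,z_m
\]
is non-zero, and it vanishes whenever the values of the $w_i$ are linearly dependent. So there is a pair in $A^2$ at which these values are independent. Choose continuous functionals $\phi_1,\ldots,\phi_m$ with $\det(\phi_i(w_j(s,t)))\neq0$ at this pair. The determinant is a non-zero continuous polynomial on $A^2$, and hence non-zero on a dense open set. By Baire's theorem, the sets obtained in this way for $n=1,2,\ldots$ have a common point.
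\end{proof}

\section{Proof of Theorem C}

Let $A$ be a Banach algebra. By $(*)$, the canonical bilinear map from $A\times G$ to the locally convex direct sum $\bigoplus_nA\otimes G_n$ is continuous. Conversely, each summand maps continuously into the projective tensor product. So the two topologies on $A\otimes G$ agree. As the direct sum is complete,
\[
A\pt G=\bigoplus_{n\geq0}A\otimes G_n .
\]
In the same way, $G\pt G$ is the algebraic tensor product $G\otimes G$ with the finest locally convex topology.

If $A$ satisfies a polynomial identity, then $A\pt G$ is a cia by Lemmas~\ref{nil} and \ref{graded}\,(b). Taking $A=\C$, we see in particular that $G$ is a cia.

If $A$ satisfies no polynomial identity, choose $a_1,a_2$ as in Lemma~\ref{free} and put $x:=a_1\otimes g_1+a_2\otimes g_2$. Then
\[
x^n=\sum_{w\in\{1,2\}^n}a_w\otimes g_w\neq0
\]
for all $n$, since the $a_w$ are independent and not all $g_w$ vanish. By Lemma~\ref{graded}\,(a), the unit group of $A\pt G$ is not open. This proves (b).

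For (a), let $x:=g_1\otimes g_1+g_2\otimes g_2$. Given $n$, choose a linear functional $\phi\neq0$ on $G_n$ which is real on $H_n$. Then
\[
(\phi\otimes\phi)(x^n)=\sum_{w\in\{1,2\}^n}\phi(g_w)^2>0 .
\]
So $x$ is not nilpotent. As $x$ is homogeneous of positive degree, the argument for Lemma~\ref{graded}\,(a) shows that $1-\lambda x$ is not invertible for any $\lambda\neq0$.\finis

\begin{rem}
Three finer questions are not decided here. We do not know whether $m$-convexity can be omitted in Theorem~B\,(b). We do not know whether the algebra in Theorem~A\,(a) can be chosen nuclear. Nor do we know whether $A\pt B$ is a cia for all $m$-convex Fr\'echet cias $B$ when $A$ is the unitized algebra of compact operators on $\ell^2$. By Theorem~C, this last algebra does fail as a tensor factor for $G$.
\end{rem}

\end{document}
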